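# Optimal rates of Gaussian approximation for high-dimensional time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the normalized sum of $n$ observations from a stationary, $d$-dimensional time series whose physical dependence coefficients have tail sums of order $m^{-\alpha}$, $\alpha>0$. Under light tails, we show that its distance to the Gaussian law over all rectangles is at most $n^{-\min\{\alpha,1/2\}}$, up to powers of $\log(dn)$. The coordinates may depend on each other arbitrarily, and the long run covariance matrix may be singular. The exponent is optimal for every $\alpha$, already for $d=2$. The exponents previously established under this dependence condition are below $1/6$, however large $\alpha$ is. The proof decomposes the sum into block variables of all lengths and separates the different lengths by log-concavity.

## 1. Introduction

Simultaneous inference for large panels of economic, climatological or biological data usually rests on the maximum of many dependent averages. Critical values are taken from a Gaussian model, so the accuracy of that model determines the accuracy of the inference. Given a centered, stationary sequence $X_k=(X_{k,1},\dots,X_{k,d})^\top$, put $S_n=n^{-1/2}\sum_{k=1}^nX_k$. Let $Z\sim N(0,\Sigma)$, where $\Sigma$ is the long run covariance matrix, and let $Z_n\sim N(0,\operatorname{Cov}S_n)$. We study
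$$
\rho_n=\sup_{A}\big|P(S_n\in A)-P(Z\in A)\big|,\qquad \rho_n^*=\sup_{A}\big|P(S_n\in A)-P(Z_n\in A)\big|, \tag{1.1}
$$
where $A$ ranges over all rectangles (products of intervals) in $\mathbb R^d$. The dimension may be much larger than $n$. Throughout this introduction, rates are quoted up to logarithmic factors.

For independent data, the theory begins with [5]. Without conditions on $\Sigma$ beyond its diagonal, the rate $n^{-1/4}$ of [7] was the benchmark for several years, whereas $n^{-1/2}$ required some form of nondegeneracy (cf. [9, 10, 16]). This gap was recently narrowed in [11] and closed in [8, 17]. See also [20] for martingales.

Less is known for time series. In one dimension, the rate $n^{-1/2}$ is available under physical dependence (cf. [14, 15]). In high dimension, it was obtained in [3] for $m$-dependent data with nondegenerate covariance. For polynomially decaying dependence and general $\Sigma$, the main results are those of [24] and [4]; see also [25]. If the dependence coefficients have tail sums of order $m^{-\alpha}$, the bound of [24] gives the exponent $\alpha/(3+11\alpha)$. This was improved in [4] to
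$$
\frac{\alpha}{3\min\{1+3\alpha,\,4+2\alpha\}}<\frac16 .
$$
The new results for independent data do not remove the difficulty. Cutting the sample into independent blocks of length $m$ costs about $m^{-\min\{\alpha,1/2\}}$, approximating the $n/m$ blocks costs $(m/n)^{1/2}$, and no choice of $m$ does better than $n^{-1/4}$. To the best of our knowledge, the correct rate has remained open for every $\alpha$. We show that it is
$$
n^{-\min\{\alpha,\,1/2\}} . \tag{1.2}
$$

Our setting resembles that of Jirak [13] for uniform change point tests. There, dependence is measured only in time and one coordinate at a time, and blocks of observations then serve as independent high-dimensional vectors whose spatial structure need not be specified. We use all block lengths simultaneously. Halving the sample repeatedly, we write the sum as a sum of corrections, one for each block, all of them small. Corrections belonging to one generation are independent, but different generations may be strongly dependent. The main new step is Proposition 5.4, which shows that this dependence costs only a power of the number of generations.

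Several other ingredients are borrowed. The martingale approximation follows [23], and recursive halving with a small remainder appears in Tsirelson's work on moderate deviations [21]. The normal cone argument in Lemma 5.3 is that of [10], and the variational formula in the same lemma is of the type introduced in [1]. The concluding recursion is in the tradition of [2, 9, 16]. We claim no novelty for independent data.

The paper is organized as follows. Section 2 contains the assumptions and the upper bounds. Their optimality is the subject of Section 3, and Section 4 lists examples. All proofs are given in Section 5.

## 2. Methodology and main results

We write $\|\cdot\|_q$ for the $\mathbb L^q$-norm of a random variable, and $|\cdot|_1$, $|\cdot|$, $|\cdot|_\infty$ for the usual norms on $\mathbb R^d$. Inequalities between vectors hold coordinate-wise, and $\preceq$ is the positive semidefinite order. The letters $c,C$ denote positive absolute constants, not necessarily the same at each occurrence. We always take $n\ge 8$ and put
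$$
L=\log(dn).
$$

Let $\{\varepsilon_k\}_{k\in\mathbb Z}$ be i.i.d. random elements of some measurable space, and suppose that
$$
X_k=H(\varepsilon_k,\varepsilon_{k-1},\dots),\qquad \mathbb EX_k=0, \tag{2.1}
$$
for a measurable, $\mathbb R^d$-valued function $H$. Let $X_k'$ arise from $X_k$ by replacing $\varepsilon_0$ with an independent copy. Following [22] and [13], define for $q\ge2$
$$
a_k(q)=\max_{1\le j\le d}\|X_{k,j}-X'_{k,j}\|_q,\qquad \Theta_m(q)=\sum_{k\ge m}a_k(q),\qquad \Xi_n(q)=\Big(\sum_{m=0}^n\Theta_m(q)^2\Big)^{1/2}.
$$
If $\Theta_0(2)<\infty$, then $\Sigma=\lim_n\operatorname{Cov}S_n$ exists (see Lemma 5.1). We put $\sigma_j^2=\Sigma_{jj}$.

**Assumption 2.1** (Basic assumptions). The sequence has the form (2.1), and:

- (A1) $\Theta_0(L)<\infty$,
- (A2) $\min_j\sigma_j\ge\sigma_->0$.

Condition (A1) expresses short range dependence and requires moments of order $\log(dn)$. Condition (A2) involves only the diagonal of $\Sigma$. Coordinates may thus be identical, almost identical, or driven by a few common factors. Our main result is nonasymptotic.

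**Theorem 2.2.** *Under Assumption 2.1,*
$$
\max\{\rho_n,\rho_n^*\}\le C\,\frac{\Xi_n(L)}{\sigma_-\sqrt n}\,L^3(\log n)^5 .
$$

To make the rate explicit, we use the dependence condition of [4, 24].

**Assumption 2.3** (Polynomial decay). For some $\alpha>0$, $\nu\ge0$ and $C_\Theta<\infty$,
$$
\Theta_m(q)\le C_\Theta\,q^\nu(m+1)^{-\alpha}\qquad\text{for all } m\ge0,\ q\ge2 .
$$

Summing $(m+1)^{-2\alpha}$ over $m\le n$, we immediately obtain the following.

**Corollary 2.4.** *If (2.1), (A2) and Assumption 2.3 hold, then*
$$
\max\{\rho_n,\rho_n^*\}\le C_\alpha\,\frac{C_\Theta}{\sigma_-}\,\frac{L^{3+\nu}(\log n)^{11/2}}{n^{\min\{\alpha,1/2\}}},
$$
*where $C_\alpha$ depends only on $\alpha$.*

**Remark 2.5.** For $\alpha\ge1/2$, the polynomial rate is the same as for real-valued, independent data. At $\alpha=1/2$, for instance, the exponent in [4] is $1/15$.

**Remark 2.6.** We have not optimized the logarithmic factors. Also, unlike [4], we require stationarity. It enters through the covariance bound (5.5), and we make no claim for nonstationary sequences.

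## 3. Optimality of the rate

The next result shows that the exponent in Corollary 2.4 cannot be raised. The lower bound also holds for $\rho_n^*$, so it is not caused by the difference between $\Sigma$ and $\operatorname{Cov}S_n$.

**Proposition 3.1.** *Let $\alpha>0$. For every $n\ge8$, there is a sequence (2.1) with $d=2$ that satisfies (A2) with $\sigma_-=1$ and Assumption 2.3 with $\nu=1$ and an absolute constant $C_\Theta$, such that*
$$
\min\{\rho_n,\rho_n^*\}\ge c\,n^{-\min\{\alpha,1/2\}} .
$$

Hence, for dimensions $d\ge2$ growing at most polynomially in $n$, (1.2) is the worst case error over this class, up to powers of $\log n$.

## 4. Examples

We briefly verify Assumption 2.3 for three classes of models. In each case, (A2) is the only further requirement.

**Example 4.1** (Linear processes and factor models). Let $X_k=\sum_{l\ge0}R_l\varepsilon_{k-l}$, where $\varepsilon_k\in\mathbb R^{d'}$ has independent, centered, uniformly sub-Gaussian coordinates. Suppose that each row of $R_l$ has Euclidean norm at most $(l+1)^{-1-\alpha}$. Then $a_k(q)$ is bounded by a constant multiple of $\sqrt q\,(k+1)^{-1-\alpha}$, so Assumption 2.3 holds with $\nu=1/2$. The rank of $\Sigma$ is at most $d'$, which may be far below $d$.

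**Example 4.2** (Stochastic volatility). Let $\{Y_k\}$ be as in Example 4.1, and let $\{\zeta_k\}$ be an independent i.i.d. sequence of centered vectors with uniformly sub-Gaussian, arbitrarily dependent coordinates. Put $X_{k,j}=\zeta_{k,j}v_j(Y_{k,j})$, where the $v_j$ are uniformly bounded and uniformly Lipschitz. Then Assumption 2.3 holds with the same $\alpha$ and $\nu=1$.

**Example 4.3** (Sample covariances). Suppose that $\{X_k\}$ satisfies Assumption 2.3. Since $\|X_{k,j}\|_{2q}\le\Theta_0(2q)$, the $d^2$ centered products $X_{k,i}X_{k,j}-\mathbb EX_{k,i}X_{k,j}$ have dependence coefficients at most $2\Theta_0(2q)a_k(2q)$. They therefore satisfy Assumption 2.3 with the same $\alpha$ and with $2\nu$ in place of $\nu$.

## 5. Proofs

### 5.1. Preliminaries

Dividing the $j$-th coordinate by $\sigma_j$, we may assume that $\Sigma_{jj}=1$ for all $j$. This multiplies $\Xi_n(L)$ by at most $1/\sigma_-$. Appending $-X_k$ to $X_k$, we may restrict attention to the sets $\{x\le y\}$. We denote the doubled dimension by $d$ again and keep the value of $L$. Thus $L\geq2$, $d\le e^L$ and $n\le e^L$. Put $\Xi=\Xi_n(L)$ and
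$$
\Delta(V)=\sup_{y\in\mathbb R^d}|P(V\le y)-P(Z\le y)|,\qquad \mathfrak m(x)=\max_jx_j,\qquad K=1+\lceil\log_2n\rceil .
$$

We use four known results.

- (F1) *Nazarov's inequality* (cf. [6]). For $v>0$, we have $P(Z\le y+v\mathbf 1)-P(Z\le y)\le v(\sqrt{2\log d}+2)$.
- (F2) *Burkholder's inequality* in the form of [19]. For real martingale differences $T_i$ and $q\ge2$, we have $\|\sum T_i\|_q^2\le(q-1)\sum\|T_i\|_q^2$.
- (F3) *Rosenthal's inequality* in the form of [18]. For independent, centered real $T_i$ and $q\ge2$, we have $\|\sum T_i\|_q\le C\sqrt q\,\|\sum T_i\|_2+Cq\|\max_i|T_i|\|_q$.
- (F4) *The Helffer–Sjöstrand representation* [12], in variational form. Let $\mu\propto e^{-W}$ on $\mathbb R^d$, where $W$ is smooth with bounded Hessian and $\nabla^2W\succeq I$. For smooth Lipschitz $h$,
$$
\operatorname{Var}_\mu h=\sup_{u\in C_c^\infty(\mathbb R^d;\mathbb R^d)}\mathbb E_\mu\big[2u^\top\nabla h-u^\top(\nabla^2W)u-\|\nabla u\|_{\rm HS}^2\big].
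$$

If $\max_j\|V_j\|_L\le v$, then
$$
\big\||V|_\infty\big\|_L\le ev\qquad\text{and}\qquad P(|V|_\infty>Cv)\le e^{-100L}, \tag{5.1}
$$
by Markov's inequality. Combining this with (F1) gives
$$
\Delta(V)\le\Delta(V')+C\sqrt L\,\max_j\|V_j-V'_j\|_L+e^{-100L}. \tag{5.2}
$$

### 5.2. Blocks of all lengths

For an interval $I\subset\mathbb Z$, let $\mathcal F_I=\sigma(\varepsilon_k:k\in I)$. Put $\mathcal P_k=\mathbb E[\,\cdot\,|\mathcal F_{(-\infty,k]}]-\mathbb E[\,\cdot\,|\mathcal F_{(-\infty,k-1]}]$. By Jensen's inequality, $\|\mathcal P_kX_{l,j}\|_q\le a_{l-k}(q)$. Hence $D_k=\sum_{l\ge k}\mathcal P_kX_l$ defines a stationary martingale difference sequence. Set
$$
S_I=n^{-1/2}\sum_{k\in I}X_k,\qquad M_I=n^{-1/2}\sum_{k\in I}D_k,\qquad N_I=\mathbb E[M_I|\mathcal F_I].
$$

**Lemma 5.1.** *For $|I|\le n$, $q\in\{2,L\}$ and all $j$,*
$$
\|S_{I,j}-M_{I,j}\|_q+\|S_{I,j}-N_{I,j}\|_q\le C\sqrt{q/n}\;\Xi_n(q).
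$$
*Moreover, $\Sigma=\mathbb ED_0D_0^\top$.*

*Proof.* We may take $I=\{1,\dots,m\}$. Write $\Theta_i=\Theta_i(q)$. We have
$$
\sqrt n\,(S_I-M_I)=\sum_{k\le0}\sum_{l\in I}\mathcal P_kX_l-\sum_{k\in I}\sum_{l>m}\mathcal P_kX_l .
$$
The inner sums are martingale differences in $k$. Their coordinates have norms at most $\Theta_{1-k}-\Theta_{m+1-k}$ and $\Theta_{m+1-k}$, respectively. By monotonicity and telescoping,
$$
\sum_{i\ge1}(\Theta_i-\Theta_{i+m})^2\le\sum_{i=1}^m\Theta_i^2+\Theta_m\sum_{i=m+1}^{2m}\Theta_i\le2\,\Xi_n(q)^2 .
$$
Thus (F2) gives the bound for $S_I-M_I$.

Next, $S_I-\mathbb E[S_I|\mathcal F_I]$ is the sum of the martingale differences $\mathbb E[S_I|\mathcal F_{[k,m]}]-\mathbb E[S_I|\mathcal F_{[k+1,m]}]$, $k=0,-1,\dots$. Their coordinates have norms at most $n^{-1/2}(\Theta_{1-k}-\Theta_{m+1-k})$, so the same bound applies. It remains to write
$$
S_I-N_I=(S_I-\mathbb E[S_I|\mathcal F_I])+\mathbb E[S_I-M_I|\mathcal F_I].
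$$
The last claim follows from $\Xi_n(2)=o(\sqrt n)$. ∎

In particular, $1=\sigma_j\le\Theta_0(2)\le\Xi$.

Split each interval $J$ with $|J|\ge2$ into a left part $J'$ and a right part $J''$ whose lengths differ by at most one. Starting from $I$ and stopping at singletons, we obtain a binary tree $\mathcal T(I)$. If $|I|\le n$, it has fewer than $2|I|$ nodes and at most $K$ generations. Put
$$
U_J=N_{J'}+N_{J''},\qquad Y_J=N_J-U_J,
$$
with $U_J=0$ for singletons. Let $Z_J\sim N(0,\operatorname{Cov}Y_J)$ be independent of each other and of everything else.

**Lemma 5.2.** *Let $|I|\le n$ and $J\in\mathcal T(I)$. Then $Y_J$ is centered and $\mathcal F_J$-measurable, and*
$$
N_I=\sum_{J\in\mathcal T(I)}Y_J,\qquad \mathbb EY_JU_J^\top=0,\qquad \operatorname{Cov}N_I=\sum_{J\in\mathcal T(I)}\operatorname{Cov}Y_J, \tag{5.3}
$$
$$
\max_j\big(\|Y_{J,j}\|_L+\|Z_{J,j}\|_L\big)\le C\sqrt{L/n}\;\Xi, \tag{5.4}
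$$
$$
\operatorname{Cov}Y_J\preceq\operatorname{Cov}N_J\preceq\frac{|J|}{n}\Sigma . \tag{5.5}
$$

*Proof.* The first identity is a telescoping sum. The martingale property gives $\mathbb E[M_{J''}|\mathcal F_{J'}]=0$, and independence gives $\mathbb E[M_{J'}|\mathcal F_{J''}]=0$. Hence $\mathbb E[Y_J|\mathcal F_{J'}]=\mathbb E[Y_J|\mathcal F_{J''}]=0$, and so
$$
\mathbb EY_JU_J^\top=0,\qquad \operatorname{Cov}N_J=\operatorname{Cov}Y_J+\operatorname{Cov}N_{J'}+\operatorname{Cov}N_{J''}.
$$
This proves (5.3). It also proves (5.5), because $\operatorname{Cov}N_J\preceq\operatorname{Cov}M_J=|J|\Sigma/n$.

Since $S_J=S_{J'}+S_{J''}$, Lemma 5.1 yields $\|Y_{J,j}\|_q\le C\sqrt{q/n}\,\Xi$ for $q\in\{2,L\}$. For singletons, this follows from $\|D_{0,j}\|_q\le\Theta_0(q)$. The case $q=2$ gives the bound for $Z_J$. ∎

We now fix
$$
b=C_1\sqrt{L/n}\;\Xi\ \ge\ n^{-1/2},
$$
with a large absolute constant $C_1$. We may assume $b\le1$, since Theorem 2.2 is trivial otherwise. For $T\in\{Y_J,Z_J\}$, put
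$$
\widehat T=T\,\mathbf 1\{|T|_\infty>b\},\qquad \widetilde T=T-\widehat T+\mathbb E\widehat T .
$$
Then $\widetilde T$ is centered, $|\widetilde T|_\infty\le2b$ and $\operatorname{Cov}\widetilde T\preceq\operatorname{Cov}T$. By (5.1) and (5.4), we can choose $C_1$ so that
$$
\mathbb E|\widehat T|_\infty^2\le b^{2-L}\,\mathbb E|T|_\infty^L\le e^{-100L}. \tag{5.6}
$$

Finally, let $V=\sum_{J\in\mathcal T(I)}c_JT_J$, with constants $c_J\in[0,1]$ and a fixed choice of $T_J\in\{Y_J,Z_J,\widetilde Y_J,\widetilde Z_J\}$. The summands within one generation are independent. Applying (F3) to each generation and using $n^{1/L}\le e$, we get
$$
\max_j\|V_j\|_L\le CK\big(\sqrt{L|I|/n}+Lb\big). \tag{5.7}
$$

### 5.3. The smoothed indicator

Let $0<t\le1$ and $0<\beta\le e^L$. Define
$$
\varphi(x)=\Big(1+\sum_{j=1}^de^{\beta x_j}\Big)^{-1},\qquad f(x)=\mathbb E\varphi(x+\sqrt tZ),\qquad g_j=-\partial_jf,\qquad F=\sum_{j=1}^dg_j .
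$$
We have $\varphi\le e^{-\beta\mathfrak m}$ and $1-\varphi\le de^{\beta\mathfrak m}$. Consequently,
$$
F(x)=\beta\,\mathbb E\big[\varphi(1-\varphi)(x+\sqrt tZ)\big]\le\beta\min\big\{1,\ d\,\mathbb Ee^{-\beta|\mathfrak m(x+\sqrt tZ)|}\big\}. \tag{5.8}
$$
The functions $g_j$ are smooth and positive. Put $\lambda_j=\nabla\log g_j$ and $Q_j=-\nabla^2\log g_j$.

**Lemma 5.3.** *The following hold at every $x\in\mathbb R^d$.*

*(a) $|\lambda_j|_1\le3\beta$ and $t\lambda_j^\top\Sigma\lambda_j\le2\log(\beta/g_j)$. Moreover,*
$$
\sum_jg_j(\beta/g_j)^{1/L}\log(\beta/g_j)\le CL^{3/2}t^{-1/2}.
$$

*(b) $0\preceq Q_j(x+w)\preceq e^8Q_j(x)$ whenever $|w|_\infty\le1/\beta$.*

*(c) $t\sum_jg_j\operatorname{tr}(\Sigma Q_j)\le CL^{3/2}t^{-1/2}$.*

*Proof.* Put $\pi_0=\varphi$ and $\pi_i=e^{\beta x_i}\varphi$, so that $\sum_{i=0}^d\pi_i=1$. Then $-\partial_j\varphi=\beta\pi_0\pi_j=:e^{-\Psi}\le\beta$. Differentiation gives
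$$
|\nabla\Psi|_1\le3\beta,\qquad v^\top(\nabla^2\Psi)v=2\beta^2\min_{s\in\mathbb R}\sum_{i=0}^d\pi_i(v_i-s)^2,\quad v_0:=0 . \tag{5.9}
$$
Write $t\Sigma=AA^\top$, let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$, and define the probability measure
$$
\mu_x(dz)=g_j(x)^{-1}e^{-\Psi(x+Az)}\gamma(dz).
$$

If $E_0,\dots,E_d$ are i.i.d. standard exponential and $\eta_i=\beta^{-1}\log(E_0/E_i)$, then $\varphi(x)=P(x+\eta\le0)$. Thus, with $\Phi(y)=P(Z\le y)$,
$$
f(x)=\mathbb E\,\Phi\big(-(x+\eta)/\sqrt t\,\big). \tag{5.10}
$$
In particular, (F1) implies $F\le C\sqrt{L/t}$.

*Part (a).* The first bound follows from $\lambda_j=-\mathbb E_{\mu_x}\nabla\Psi$. Gaussian integration by parts gives $A^\top\lambda_j=\mathbb E_{\mu_x}z=:\bar z$. By Jensen's inequality,
$$
|\bar z|^2\le\log\mathbb E_{\mu_x}e^{\bar z^\top z}\le\log(\beta/g_j)+|\bar z|^2/2,
$$
which is the second bound. For $0<s\le1$, distinguishing $s\ge e^{-8L}$ from $s<e^{-8L}$ shows that
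$$
s^{1-1/L}\log(1/s)\le CLs+4e^{-2L}.
$$
Take $s=g_j/\beta$, multiply by $\beta$ and sum over $j$. The result is at most $C(LF+1)$, which gives the third bound.

*Part (b).* Differentiating twice, we obtain
$$
v^\top Q_j(x)v=\mathbb E_{\mu_x}\big[v^\top(\nabla^2\Psi)v\big]-\operatorname{Var}_{\mu_x}(v^\top\nabla\Psi),
$$
where $\Psi$ and its derivatives are evaluated at $x+Az$. The potential of $\mu_x$ has Hessian $I+A^\top(\nabla^2\Psi)A$. Hence (F4) yields
$$
v^\top Q_j(x)v=\inf_u\ \mathbb E_{\mu_x}\Big[(v-Au)^\top(\nabla^2\Psi)(v-Au)+|u|^2+\|\nabla u\|^2_{\rm HS}\Big].
$$
All three terms are nonnegative, so $Q_j\succeq0$. Now replace $x$ by $x+w$. By (5.9), the density of $\mu_x$ is multiplied by at most $e^6$. Each $\pi_i$ is multiplied by at most $e^2$, and hence so is the quadratic form $\nabla^2\Psi$. This proves (b).

*Part (c).* Since $\nabla^2g_j=g_j(\lambda_j\lambda_j^\top-Q_j)$, part (a) reduces the claim to
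$$
-t\operatorname{tr}(\Sigma\nabla^2F)\le CL^{3/2}t^{-1/2}.
$$
By continuity, we may assume that $\Sigma$ is invertible. Put $\Phi_1=\sum_j\partial_j\Phi$. In view of (5.10), it suffices to show that
$$
-\operatorname{tr}(\Sigma\nabla^2\Phi_1)(y)\le CL^{3/2}\qquad\text{for all }y. \tag{5.11}
$$

The density $p$ of $Z$ satisfies $\Sigma\nabla p(y)=-yp(y)$. Integration gives
$$
\sum_j\Sigma_{jk}\,\partial_j\partial_k\Phi=-y_k\,\partial_k\Phi,\qquad 1\le k\le d. \tag{5.12}
$$
Sum (5.12) over $k$ and apply $\sum_j\partial_j$. Then use (5.12) again, with $\Sigma_{kk}=1$, to eliminate $\partial_k^2\Phi$. We obtain
$$
\begin{aligned}
-\operatorname{tr}(\Sigma\nabla^2\Phi_1)&=\Phi_1+\sum_{j,k}y_k\,\partial_j\partial_k\Phi\\
&=\Phi_1-\sum_ky_k^2\,\partial_k\Phi+\sum_{j<k}(y_j+y_k)(1-\Sigma_{jk})\,\partial_j\partial_k\Phi .
\end{aligned} \tag{5.13}
$$
The first term is at most $C\sqrt L$ by (F1), and the second is nonpositive.

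To bound the third, write $Z_j=v_j^\top\xi$, where $\xi\sim\gamma$ and the $v_j$ are linearly independent unit vectors. Let $\mathcal K=\{z:v_i^\top z\le y_i\text{ for all }i\}$. For $j<k$, introduce the following:

- the angle $\theta_{jk}\in(0,\pi)$ between $v_j$ and $v_k$;
- the point $z_{jk}\in\operatorname{span}(v_j,v_k)$ with $v_j^\top z_{jk}=y_j$ and $v_k^\top z_{jk}=y_k$;
- the number $s_{jk}=(2\pi)^{-1}e^{-|z_{jk}|^2/2}P(z_{jk}+\xi^\perp\in\mathcal K)$, where $\xi^\perp$ is the component of $\xi$ orthogonal to $v_j$ and $v_k$.

Then $\partial_j\partial_k\Phi=s_{jk}/\sin\theta_{jk}$ and $y_j+y_k\le2|z_{jk}|\cos(\theta_{jk}/2)$. Thus the $(j,k)$ term of (5.13) is at most
$$
2|z_{jk}|\sin(\theta_{jk}/2)\,s_{jk}\le|z_{jk}|\,\theta_{jk}\,s_{jk}.
$$
Consider the sets
$$
\mathcal N_{jk}=\{z+r_1v_j+r_2v_k:\ z\in\mathcal K,\ v_j^\top z=y_j,\ v_k^\top z=y_k,\ r_1,r_2>0\}.
$$
In this representation, $z$ is the nearest point of $\mathcal K$, so the sets are disjoint by linear independence. Polar coordinates give
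$$
\gamma(\mathcal N_{jk})\ge s_{jk}\theta_{jk}\int_0^\infty re^{-|z_{jk}|r-r^2/2}\,dr\ge\frac{c\,s_{jk}\theta_{jk}}{(1+|z_{jk}|)^2}.
$$
Therefore the pairs with $|z_{jk}|\le3\sqrt L$ contribute at most $CL^{3/2}\sum\gamma(\mathcal N_{jk})\le CL^{3/2}$. The remaining pairs contribute at most $Cd^2\sqrt L\,e^{-9L/2}\le C$. This proves (5.11). ∎

### 5.4. Separating the generations

Define
$$
r_j(x,w)=g_j(x+w)-g_j(x)-w^\top\nabla g_j(x),\qquad \mathcal R(x,w)=\sum_j|r_j(x,w)| .
$$
The next result controls $\mathcal R$ for increments that may be far larger than the range $1/\beta$ of Lemma 5.3(b).

**Proposition 5.4.** *Let $V=V_1+\dots+V_K$. Suppose that each $V_k=\sum_iT_{k,i}$ is a finite sum of independent, centered vectors with*
$$
|T_{k,i}|_\infty\le\frac1{3K\beta},\qquad \operatorname{Cov}T_{k,i}\preceq\delta_{k,i}\,t\Sigma,\qquad \sum_i\delta_{k,i}\le\delta\le\frac1{2K^2L}.
$$
*Then, whatever the joint law of $V_1,\dots,V_K$,*
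$$
\sup_x\mathbb E\,\mathcal R(x,V)\le CK^3\delta L^{3/2}t^{-1/2}.
$$

*Proof.* Fix $x$ and $j$, and write $g=g_j(x)$. Put $\ell(w)=\lambda_j(x)^\top w$, and define $B(w)$ by
$$
g_j(x+w)=g\,e^{\ell(w)-B(w)}.
$$
By Lemma 5.3(b), $B$ is convex and nonnegative. Introduce the nonnegative functions
$$
\psi=e^\ell-1-\ell,\qquad \chi=e^\ell(1-e^{-B}),\qquad \Lambda=\psi+\min\{B,1\}.
$$
Then $r_j=g(\psi-\chi)$. If $|\ell|\le1$, then $\chi$ is comparable to $\min\{B,1\}$. If $|\ell|>1$, then $\psi\ge c\max\{1,e^\ell\}$. In both cases,
$$
c\Lambda\le\psi+\chi\le C\Lambda .
$$

Now $V$ is the average of $KV_1,\dots,KV_K$. Since $\psi$ and $B$ are convex, each of them is bounded at $V$ by its largest value at these points. Hence $\Lambda(V)\le\sum_k\Lambda(KV_k)$, and
$$
|r_j(x,V)|\le Cg\sum_k(\psi+\chi)(KV_k)=C\sum_k\big(2g\psi(KV_k)-r_j(x,KV_k)\big).
$$
Each term on the right involves only one $V_k$, and $r_j$ now appears without absolute value. Taking expectations and summing over $j$, we get
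$$
\mathbb E\,\mathcal R(x,V)\le C\sum_{k=1}^K\Big(2\sum_jg_j(x)\big(\mathbb Ee^{K\lambda_j(x)^\top V_k}-1\big)+F(x)-\mathbb EF(x+KV_k)\Big). \tag{5.14}
$$

By Lemma 5.3(a), $|K\lambda_j^\top T_{k,i}|\le1$. Using independence and $e^s\le1+s+s^2$ for $|s|\le1$, we obtain
$$
\mathbb Ee^{K\lambda_j^\top V_k}-1\le(\beta/g_j)^{2K^2\delta}-1\le2K^2\delta\,(\beta/g_j)^{1/L}\log(\beta/g_j).
$$
The sum over $j$ in (5.14) is therefore at most $CK^2\delta L^{3/2}t^{-1/2}$.

Next, let $x'\in\mathbb R^d$ and $|w|_\infty\le1/\beta$. Taylor's formula for $\log g_j$, Lemma 5.3(b) and $e^s\ge1+s$ give
$$
g_j(x'+w)\ge g_j(x')\big(1+\lambda_j(x')^\top w-Cw^\top Q_j(x')w\big).
$$
Taking $w=KT_{k,i}$ and applying Lemma 5.3(c), we find
$$
F(x')-\mathbb EF(x'+KT_{k,i})\le CK^2\delta_{k,i}L^{3/2}t^{-1/2},
$$
uniformly in $x'$. Adding the independent vectors $KT_{k,i}$ one at a time yields
$$
F(x)-\mathbb EF(x+KV_k)\le CK^2\delta L^{3/2}t^{-1/2}.
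$$
Inserting both bounds into (5.14) completes the proof. ∎

From now on, we take
$$
\beta=\frac1{6Kb}\le\sqrt n,\qquad \delta=\frac1{2K^2L}.
$$

**Lemma 5.5.** *Suppose that $K^2b^2L\le t\le1$ and $|J|\le\delta tn$. Then, for all $x$,*
$$
\big|\mathbb Ef(x+U_J+Y_J)-\mathbb Ef(x+U_J+Z_J)\big|\le C\,\frac{bK^3L^{3/2}|J|}{n\,t^{3/2}}\,\mathbf 1\big\{|\mathfrak m(x)|\le C\sqrt{tL}\big\}+Ce^{-10L}.
$$

*Proof.* Let $T\in\{Y_J,Z_J\}$ and $V_s=U_J+sT$. Since $\mathbb ET=0$ and $\mathbb ETU_J^\top=0$,
$$
\begin{aligned}
\mathbb Ef(x+U_J+T)-\mathbb Ef(x+U_J)&=-\int_0^1\sum_j\mathbb E\big[T_jg_j(x+V_s)\big]\,ds\\
&=\tfrac12\operatorname{tr}\big(\nabla^2f(x)\operatorname{Cov}Y_J\big)-\int_0^1\sum_j\mathbb E\big[T_jr_j(x,V_s)\big]\,ds .
\end{aligned}
$$
The trace is the same for both choices of $T$. It thus suffices to bound $\mathbb E[|T|_\infty\mathcal R(x,V_s)]$.

By (5.3), $V_s$ is the sum of $sT$ and of the $Y$-variables of all proper descendants of $J$. Let $\widetilde V_s$ be obtained by replacing $T$ and each of these variables by its truncated version. By Lemma 5.3(a) and (5.8), $\mathcal R(x,\cdot)$ is $6\beta^2$-Lipschitz for $|\cdot|_\infty$, and it vanishes at $0$. Hence
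$$
|T|_\infty\mathcal R(x,V_s)\le b\,\mathcal R(x,\widetilde V_s)+6\beta^2b\,|V_s-\widetilde V_s|_\infty+6\beta^2|\widehat T|_\infty|V_s|_\infty .
$$
There are at most $2n$ summands, and $\beta^2\le n$. By (5.4), (5.6) and the Cauchy–Schwarz inequality, the last two terms have expectation at most $Ce^{-10L}$.

Grouped by generation, $\widetilde V_s$ satisfies the conditions of Proposition 5.4 with $|J|/(tn)$ in place of $\delta$. This follows from (5.5) and $2b=1/(3K\beta)$. We conclude that
$$
\mathbb E\,\mathcal R(x,\widetilde V_s)\le CK^3L^{3/2}\,\frac{|J|}{n\,t^{3/2}}\qquad\text{for all }x.
$$

It remains to treat $|\mathfrak m(x)|>C'\sqrt{tL}$, where $C'$ is a large absolute constant. By Lemma 5.3(a),
$$
\mathcal R(x,w)\le F(x+w)+F(x)(1+3\beta|w|_\infty).
$$
Our conditions on $t$ and $|J|$, together with (5.7) and (5.1), show that $|\widetilde V_s|_\infty+\sqrt t\,|Z|_\infty\le C\sqrt{tL}$ outside an event of probability $2e^{-100L}$. Also, $\beta\sqrt{tL}\ge L/6$. For $C'$ large, (5.8) therefore gives $\mathbb EF(x+\widetilde V_s)+F(x)\le Ce^{-50L}$. Since $|\widetilde V_s|_\infty\le4n$, we get $\mathbb E\,\mathcal R(x,\widetilde V_s)\le Ce^{-10L}$. ∎

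### 5.5. Proof of Theorem 2.2

We show that $\Delta(S_n)+\Delta(Z_n)\le CbK^5L^{5/2}$. Put
$$
\sqrt\tau=C_2\,bK^4L^{3/2},
$$
where the absolute constant $C_2\ge1$ is chosen in Step 3. The constants $C$ in Steps 1–3 do not depend on $C_2$. We may assume $\tau\le1/4$, since otherwise the claim is trivial.

*Step 1: Interpolation.* Let $n_0=\lceil\tau n\rceil$ and
$$
n_i=\min\{n,\ n_{i-1}+\lfloor\delta n_{i-1}\rfloor\},
$$
and let $r$ be the first index with $n_r=n$. Put $t_i=n_i/n$, $I_0=\{1,\dots,n_0\}$ and $I_i=\{n_{i-1}+1,\dots,n_i\}$. Since $\delta n_0\ge1$, we have $n_i\ge(1+\delta/2)n_{i-1}$ for $1\le i<r$. Consequently,
$$
r\delta\le CK,\qquad \delta\sum_{i=1}^rt_{i-1}^{-1/2}\le C\tau^{-1/2}. \tag{5.15}
$$

Let $Z_i^*$ be centered Gaussian with covariance
$$
|I_i|\Sigma/n-\operatorname{Cov}N_{I_i}=\operatorname{Cov}(M_{I_i}-N_{I_i}).
$$
We take $Z$ and the $Z_i^*$ independent of each other and of everything else. By Lemma 5.1, $\|Z^*_{i,j}\|_L\le Cb$. Define
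$$
W_i=\sqrt{t_i}\,Z+\sum_{l>i}(N_{I_l}+Z_l^*),\qquad \Delta^*=\max_{0\le i\le r}\Delta(W_i).
$$
Note that $W_r=Z$.

*Step 2: Replacing one block.* Fix $y\in\mathbb R^d$ and $1\le i\le r$. Write $I=I_i$, and let $f$ correspond to $t=t_{i-1}$. Then $|I|\le\delta tn$ and $t\ge\tau\ge K^2b^2L$. Put
$$
R_0=Z_i^*+\sum_{l>i}(N_{I_l}+Z_l^*)-y.
$$
By (5.3),
$$
\mathbb E\varphi(W_{i-1}-y)=\mathbb Ef\Big(R_0+\sum_{J\in\mathcal T(I)}Y_J\Big),\qquad \mathbb E\varphi(W_i-y)=\mathbb Ef\Big(R_0+\sum_{J\in\mathcal T(I)}Z_J\Big).
$$

We replace $Y_J$ by $Z_J$ one node at a time, parents before children. When node $J$ is treated, the argument of $f$ changes from $R_J+U_J+Y_J$ to $R_J+U_J+Z_J$. Here $R_J$ consists of $R_0$, the Gaussian vectors of the nodes already treated, and $Y$-variables of nodes disjoint from $J$. It is therefore independent of $(U_J,Y_J,Z_J)$, and Lemma 5.5 applies conditionally on $R_J$.

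By (5.7), the coordinates of
$$
R_J-(W_{i-1}-y)=(R_J-R_0)-N_I-\sqrt tZ
$$
have $\mathbb L^L$-norm at most $C\sqrt{tL}$. From (5.1) and (F1), we deduce that
$$
P\big(|\mathfrak m(R_J)|\le C\sqrt{tL}\big)\le2\Delta^*+CL\sqrt t .
$$
Since $\sum_{J\in\mathcal T(I)}|J|\le K\delta tn$, summing over the nodes gives
$$
|\mathbb E\varphi(W_{i-1}-y)-\mathbb E\varphi(W_i-y)|\le CbK^4L^{3/2}\,\delta\Big(\frac{\Delta^*}{\sqrt{t_{i-1}}}+L\Big)+C|I_i|e^{-10L}. \tag{5.16}
$$

*Step 3: Recursion.* With $v=2L/\beta=12KbL$, we have
$$
\mathbf 1\{\mathfrak m\le-v\}-e^{-L}\le\varphi\le\mathbf 1\{\mathfrak m\le v\}+e^{-L}.
$$
Hence, by (F1),
$$
\Delta(W_i)\le\sup_y|\mathbb E\varphi(W_i-y)-\mathbb E\varphi(Z-y)|+CKbL^{3/2}.
$$
Summing (5.16) and using (5.15), we arrive at
$$
\Delta^*\le C\,\frac{bK^4L^{3/2}}{\sqrt\tau}\,\Delta^*+CbK^5L^{5/2}=\frac C{C_2}\Delta^*+CbK^5L^{5/2}.
$$
For $C_2$ large enough, this yields $\Delta^*\le CbK^5L^{5/2}$.

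*Step 4: Return to the original sum.* We have
$$
S_n-W_0=N_{I_0}-\sqrt{t_0}\,Z+\sum_{i=0}^r(S_{I_i}-N_{I_i})-\sum_{i=1}^rZ_i^* .
$$
Note that $t_0\le2\tau$ and $r\le CK^3L$. By Lemma 5.1 and (5.7), the coordinates of $S_n-W_0$ have $\mathbb L^L$-norm at most
$$
C\big(K\sqrt{\tau L}+KLb+(r+1)b\big)\le CbK^5L^2 .
$$
Thus (5.2) gives $\Delta(S_n)\le CbK^5L^{5/2}$.

Finally, realize $(Z_n,Z)$ as a Gaussian vector with the covariance of $(S_n,M_{\{1,\dots,n\}})$. Lemma 5.1 with $q=2$ gives $\|Z_{n,j}-Z_j\|_L\le Cb$, so $\Delta(Z_n)\le Cb\sqrt L$ by (5.2). Since $b=C_1\sqrt{L/n}\,\Xi$ and $K\le C\log n$, the theorem follows. ∎

### 5.6. Proof of Proposition 3.1

If $\alpha\ge1/2$, take two identical coordinates consisting of i.i.d. random signs. Then $S_n$ has an atom of mass at least $cn^{-1/2}$, whereas $Z$ and $Z_n$ have none.

Now let $\alpha<1/2$, and let $\varepsilon_k=(\zeta_k,\eta_k)$ be standard Gaussian in $\mathbb R^2$. Put
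$$
V_k=n^{-1/2}\sum_{l=0}^{n-1}\eta_{k-l},\qquad X_k=\big(\zeta_k,\ \zeta_k+n^{-1/2-\alpha}(V_k^2-1)\big)^\top .
$$
Both long run variances are at least one. If $V_k'$ denotes the coupled version of $V_k$, then
$$
\|V_k^2-V_k'^2\|_q\le\|V_k-V_k'\|_{2q}\|V_k+V_k'\|_{2q}\le Cqn^{-1/2}.
$$
Thus $a_0(q)\le Cq$, $a_k(q)\le Cqn^{-1-\alpha}$ for $1\le k<n$, and $a_k(q)=0$ for $k\ge n$. This verifies Assumption 2.3 with $\nu=1$.

We can write $S_n=(\xi,\ \xi+n^{-\alpha}W)$, where $\xi$ is standard Gaussian and independent of
$$
W=n^{-1}\sum_{k=1}^n(V_k^2-1).
$$
Since $W>-1$ almost surely, the rectangle $A=[0,\infty)\times(-\infty,-n^{-\alpha}]$ satisfies $P(S_n\in A)=0$.

On the other hand, $\operatorname{Cov}(V_k^2,V_l^2)=2(1-|k-l|/n)_+^2$. Hence $Z$ and $Z_n$ are both distributed as $(\xi,\ \xi+n^{-\alpha}s\xi')$, with $\xi'$ an independent standard Gaussian variable and a constant $s$ satisfying $s^2\ge\operatorname{Var}W\ge1/4$. Each of them therefore falls into $A$ with probability at least
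$$
P(0\le\xi\le n^{-\alpha})\,P(\xi'\le-4)\ge cn^{-\alpha}. \qquad ∎
$$
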